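# A short proof of splash singularities for a free-boundary viscoelastic fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Iorio, Marcati and Spirito proved that the free boundary of a planar Oldroyd-B fluid at infinite Weissenberg number can touch itself in finite time. We give a short proof. One contraction, in one unknown, gives a lifespan independent of the gap between two approaching boundary arcs, and the intermediate value theorem then gives the splash. No existence theorem for an evolution equation is quoted.

## 1. Introduction

Write $(\nabla u)_{ij}=\partial_ju_i$ and $Du=\nabla u+\nabla u^T$, and take divergences of matrices row by row. The problem is

$$
\begin{aligned}
&u_t+u\cdot\nabla u-\Delta u+\nabla p=\operatorname{div}(FF^T),\quad \operatorname{div}u=0 &&\text{in }\Omega(t),\\
&F_t+u\cdot\nabla F=\nabla u\,F &&\text{in }\Omega(t),\\
&(Du+FF^T-I-pI)n=0 &&\text{on }\partial\Omega(t).
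\end{aligned}\tag{1}
$$

Here $\Omega(t)=X(t,\Omega(0))\subset\mathbb R^2$, where $X$ is the flow of $u$. The data must satisfy the compatibility conditions

$$
\operatorname{div}u_0=0\ \text{ in }\Omega(0),\qquad n^\perp\cdot(Du_0+F_0F_0^T)n=0\ \text{ on }\partial\Omega(0).\tag{2}
$$

### Earlier work

Two methods are known for producing viscous splashes.

- Castro, Córdoba, Fefferman, Gancedo and Gómez-Serrano [CCFGG] treated Navier–Stokes using a conformal change of variables, local existence for the transformed system, and a stability theorem. Di Iorio, Marcati and Spirito used this method to prove the splash theorem for (1) [DMS, Theorems 1.1 and 6.2], and later for finite Weissenberg number [DMS2]. Hao and Yang [HY] applied it to magnetohydrodynamics (MHD).
- Coutand and Shkoller [CS] treated Navier–Stokes by quoting local existence and proving higher-order energy estimates that are uniform in the gap. Hong, Luo and Zhao [HLZ] extended this to MHD. Giga and Gu [GG] included surface tension by adapting maximal regularity theory to a non-embedded flat manifold.

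### Results

Let $\mathbb D$ be the open unit disc. A *splash map* is an immersion $\Phi:\overline{\mathbb D}\to\mathbb R^2$ that is injective on $\mathbb D$ and satisfies $\Phi(a)=\Phi(b)$ for two distinct points $a,b\in\partial\mathbb D$. Injectivity on $\mathbb D$ forces the outer normals of the image at $a$ and $b$ to be opposite. Call them $\nu$ and $-\nu$.

We call $\Phi$ *simple* if $\{a,b\}$ is its only double pair and the two boundary arcs separate quadratically there. An example is $\Phi(y)=e^{\pi y}$, $y\in\mathbb C$, with $\{a,b\}=\{\pm i\}$. Indeed, near the contact its two arcs are the images of two externally tangent circles under one local diffeomorphism.

For small $\varepsilon>0$ put
$$\Phi_\varepsilon(y)=\Phi((1-\varepsilon)y),\qquad \Omega_\varepsilon=\Phi_\varepsilon(\mathbb D).$$
If $\Phi$ is smooth, $\Omega_\varepsilon$ is a bounded domain with smooth embedded boundary.

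Fix $2<s<3$ and write $K^r=L^2_tH^r\cap H^{r/2}_tL^2$. We call a solution *regular on $[0,T]$* if
$$u\circ X=u_0+tv_1+w,\qquad p\circ X=q_0+P,$$
with $v_1,q_0$ independent of time, and the following hold on $(-\infty,T)$ after extension by zero to $t<0$:

$$
\begin{gathered}
w\in K^{s+1},\qquad \nabla P\in K^{s-1},\qquad P|_{\partial\Omega(0)}\in K^{s-1/2},\\
X-\mathrm{id}-tu_0\in H^1_tH^{s+1}\cap H^2_tH^{s-1},\\
F\circ X-F_0-t\nabla u_0F_0\in H^1_tH^{s}\cap H^2_tH^{s-2}.
\end{gathered}\tag{3}
$$

For $s<5/2$ this implies the regularity asserted in [DMS], because $K^{s-1}\subset L^\infty_tL^2$ and an $H^1_t$ function vanishing at $t=0$ is $O(t^{1/2})$.

**Theorem 1.** *Let $\Phi$ be a smooth splash map and $M\ge1$. There are $\varepsilon_0,C>0$ with the following property. Suppose that $0<\varepsilon<\varepsilon_0$, that $(u_0,F_0)$ satisfies (2) on $\Omega_\varepsilon$, and that*
$$\|u_0\|_{H^6}+\|F_0\|_{H^6}\le M,\qquad \kappa:=\big(u_0(\Phi_\varepsilon(a))-u_0(\Phi_\varepsilon(b))\big)\cdot\nu\ge 1/M .$$
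*Then there are $t^*\in(0,C\varepsilon]$ and a solution of (1) on $[0,t^*)$ with these data that is regular on $[0,t^*]$. The map $X(t)$ embeds $\overline{\Omega_\varepsilon}$ for $t<t^*$, and $X(t^*)\circ\Phi_\varepsilon$ is a $C^2$ splash map. If $\Phi$ is simple, the interface at time $t^*$ touches itself at exactly one point.*

**Corollary 2.** *Let $\Phi$ be smooth and simple, let $k\ge6$ be an integer, and let $N>0$. For all sufficiently small $\varepsilon$ and every $F_0$ with $\|F_0\|_{H^k(\Omega_\varepsilon)}\le N$, there is $u_0\in H^k(\Omega_\varepsilon)$ for which a regular solution forms a splash at exactly one point in finite time. The same $u_0$ works for every $F_0$ in this ball that is compatible with it.*

In particular, the restriction of any $F_0\in H^k(\Phi(\mathbb D))$, however large, is allowed. The constraints $\det F_0=1$ and $\operatorname{div}F_0^T=0$ of [DMS] may be imposed, but are not needed.

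**The order of quantifiers.** These results give the splash theorem of [DMS], with one necessary correction to its wording. As printed, [DMS, Theorem 6.2] chooses the domain and $u_0$ before an arbitrary $F_0$. That cannot hold literally. In that solution class $\nabla u$ and $F$ are continuous up to $t=0$, so (2) is necessary, and no $u_0$ satisfies (2) for both $F_0=I$ and $F_0=\operatorname{diag}(2,\frac12)$.

The proof in [DMS] builds $u_0$ from $F_0$ (Proposition 6.1 there), and chooses the gap after constants that depend on $F_0$. Corollary 2 contains this statement, with a domain that depends only on a bound for $F_0$. Neither proof treats an unbounded family of $F_0$ on one fixed domain.

### What is new

The main contribution is the proof, which makes three simplifications.

1. We write (1) as a polynomial system in the velocity, in which the pressure has constant coefficients. Only the velocity is iterated.
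2. We work on the half-line $(-\infty,T)$. Constants are then independent of $T$ by translation, and all nonlinear estimates follow from the short Lemma 4.
3. The contraction itself is uniform in the gap. We need neither the conformal transformation and stability theorem of [DMS], nor the separate a priori estimates of [CS, HLZ].

Beyond standard properties of Sobolev spaces, we quote only Korn's inequality and stationary elliptic regularity on ordinary smooth domains.

Several ideas are borrowed. Letting two arcs collide within a gap-independent lifespan is the strategy of [CS], and immersed domains appear in [GG]. The spaces $K^r$ and the transform in time are as in [LM, B]. The formula $F\circ X=\nabla X\,F_0$ is Cauchy's, and the stream-function construction of data follows [CCFGG].

## 2. Elliptic estimates do not see the gap

We identify functions on $\Omega_\varepsilon$ with their pullbacks to $\mathbb D$. Write $\|\cdot\|_r$ for the norm of $H^r(\mathbb D)$, $|\cdot|_r$ for that of $H^r(\partial\mathbb D)$, and $(\cdot,\cdot)$ for the inner product of $L^2(\Omega_\varepsilon)$.

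Derivatives, the normal and the area element are always the physical ones. After pullback their coefficients are smooth in $(y,\varepsilon)\in\overline{\mathbb D}\times[0,\frac12]$, *including $\varepsilon=0$*. For integer $r$, the norm $\|\cdot\|_r$ is therefore uniformly equivalent to that of $H^r(\Omega_\varepsilon)$. Constants in $\lesssim$ depend only on $\Phi$, $M$ and the Sobolev indices.

We use the following classical facts on a smooth bounded planar domain, for integers $m\ge0$ (see [ADN], and for the Stokes problem also [BF, §IV.7] and [SS]). First, with constants depending on the domain and with $\theta=0$ on the boundary,

$$
\begin{aligned}
\|w\|_1&\lesssim\|Dw\|_0+\|w\|_0,\\
\|\theta\|_{m+2}&\lesssim\|\Delta\theta\|_m+\|\theta\|_{m+1},\\
\|w\|_{m+2}+\|P\|_{m+1}&\lesssim\|\operatorname{div}(Dw-PI)\|_m+\|\operatorname{div}w\|_{m+1}\\
&\qquad+|(Dw-PI)n|_{m+1/2}+\|w\|_{m+1}+\|P\|_m .
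\end{aligned}\tag{4}
$$

Second, if $g,h\in H^m$ and $G\in H^{m+1}$, the weak solutions of

$$\Delta\theta=g,\qquad\theta|_{\partial}=0,\tag{5}$$

$$w=\operatorname{div}(Dw-PI+G)+h,\qquad\operatorname{div}w=0,\qquad(Dw-PI+G)n|_\partial=0\tag{6}$$

satisfy $\theta,w\in H^{m+2}$ and $P\in H^{m+1}$. The weak form of (6) is posed in $V=\{\varphi\in H^1:\operatorname{div}\varphi=0\}$ and reads
$$(w,\varphi)+\tfrac12(Dw,D\varphi)=(h,\varphi)-(G,\nabla\varphi)\qquad(\varphi\in V).$$

**Lemma 3.** *Uniformly for small $\varepsilon>0$, the inequalities (4) with $m\le3$ hold on $\Omega_\varepsilon$, and the solutions of (5) and (6) satisfy*
$$\|\theta\|_{r+2}\lesssim\|g\|_r,\qquad \|w\|_{r+2}+\|P\|_{r+1}\lesssim\|h\|_r+\|G\|_{r+1}\qquad(0\le r\le3).$$

*Proof.* Take a fine finite partition of unity $\{\chi_j\}$ on $\overline{\mathbb D}$. Choose smooth domains $U_j\subset\mathbb D$ that agree with $\mathbb D$ near $\operatorname{supp}\chi_j$ and whose closures are embedded by $\Phi$. Apply (4) on $\Phi(U_j)$ to $\chi_jw,\chi_j\theta,\chi_jP$ and sum. The commutators are bounded by the lower-order terms already present, so the pulled-back inequalities hold at $\varepsilon=0$. Passing to small $\varepsilon$ changes each right side by at most $O(\varepsilon)$ times the left side, which is absorbed.

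It remains to remove the lower-order terms. Testing (5) with $\theta$ gives $\|\theta\|_1\lesssim\|g\|_0$. Induction on $m$ then proves the first estimate for integer $r$.

Testing (6) with $w$ gives $\|w\|_1\lesssim\|h\|_0+\|G\|_0$. Next multiply (6) by $\varphi=\nabla\theta$, where $\theta$ solves (5) with $g=P$. Since $\|\varphi\|_1\lesssim\|P\|_0$,
$$(P,P)=(w-h,\varphi)+(Dw+G,\nabla\varphi)\lesssim(\|h\|_0+\|G\|_0)\|P\|_0 .$$
Induction proves the second estimate for integer $r$. Interpolation gives all $r$. ∎

## 3. The linear evolution problem

Let $0<T\le1$. Write $[\,\cdot\,]_r$ for the norm of
$$L^2(-\infty,T;H^r)\cap H^{r/2}(-\infty,T;L^2).$$
From now on $K^r$ denotes the closed subspace of functions vanishing for $t<0$.

By higher-order reflection in space and time [LM], $[f]_r$ is equivalent to the infimum of $\|\omega^r\hat f\|_{L^2}$ over all extensions of $f$ to $\mathbb R\times\mathbb R^2$, where
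$$\omega(\tau,\xi)=(1+|\tau|+|\xi|^2)^{1/2}.$$
The constants do not depend on $T$, because all the half-lines are translates of each other. In particular $[\nabla f]_r\lesssim[f]_{r+1}$ and $[f_t]_r\lesssim[f]_{r+2}$.

Put $\delta=(3-s)/2\in(0,\frac12)$.

**Lemma 4.** *(a) For $0\le r\le s$ we have $[fg]_r\lesssim[f]_s[g]_r$. Either one of the factors $f\in K^s$, $g\in K^r$ may be replaced by a time-independent function, measured in $H^s$ or $H^r$ respectively.*

*(b) If $f$ vanishes for $t<0$ and $h$ is independent of time, then*
$$\Big[\int_0^tf\Big]_r\lesssim T[f]_r,\qquad [f]_r\lesssim T^{1/2}[f]_{r+1},\qquad [t_+h]_s\lesssim T^\delta\|h\|_s .$$

*Proof.* (a) Since $s>2$, we have $\omega^{-s}\in L^2(\mathbb R^3)$, so $\|\hat f\|_{L^1}\lesssim\|\omega^s\hat f\|_{L^2}$. The weight $\omega$ is subadditive. Young's convolution inequality therefore gives the cases $r=0$ and $r=s$, and interpolation gives the rest. A time-independent factor can be multiplied by a fixed time cutoff equal to $1$ on $[0,1]$ without changing the product.

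(b) For $t<T$,
$$\int_0^tf=\int_0^Tf(t-t')\,dt',\qquad f(t)=f(t)-f(t-T).$$
The right sides are Fourier multipliers applied to $f$. Their symbols are bounded by $T$ and by $2(T|\tau|)^{1/2}$ respectively.

Finally, $t_+=T\zeta(t/T)$ for $t<T$, where $\zeta(t)=(1-|t-1|)_+$. Since $s<3$, we have $\zeta\in H^{s/2}(\mathbb R)$, and scaling gives $\|T\zeta(\cdot/T)\|_{H^{s/2}}\lesssim T^\delta$. ∎

**Lemma 5.** *Let $f,R\in K^{s-1}$ and $G,g\in K^s$, with $g_t=\operatorname{div}R$. Then*

$$w_t+w=\operatorname{div}(Dw-PI+G)+f,\qquad\operatorname{div}w=g,\qquad(Dw-PI+G)n|_\partial=0\tag{7}$$

*has a unique solution with $w\in K^{s+1}$ and $P\in L^2_tH^s$. It satisfies*
$$[w]_{s+1}\lesssim[f]_{s-1}+[R]_{s-1}+[G]_s+[g]_s .$$
*Moreover $\nabla P\in K^{s-1}$ and $P|_\partial\in K^{s-1/2}$.*

*Proof.* **Reduction to $g=0$.** Solve (5) at each time. Lemma 3 bounds $\nabla\theta$ in $L^2_tH^{s+1}$. Since $g_t=\operatorname{div}R$, the field $\nabla\theta_t$ is the $L^2$-orthogonal projection of $R$ onto $\nabla H^1_0$, so it is bounded in $H_t^{(s-1)/2}L^2$. Hence
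$$[\nabla\theta]_{s+1}\lesssim[g]_s+[R]_{s-1}.$$
Subtracting $\nabla\theta$ from $w$ replaces $(f,G,g)$ by $(f-\nabla\theta_t-\nabla\theta,\ G+2\nabla^2\theta,\ 0)$.

**The case $g=0$.** Extend $f,G$ to all times and take the Fourier transform in $t$ only. By Korn's inequality and Lax–Milgram, there is a unique $\hat w(\tau)\in V$ with
$$(1+i\tau)(\hat w,\varphi)+\tfrac12(D\hat w,D\varphi)=(\hat f,\varphi)-(\hat G,\nabla\varphi)\qquad(\varphi\in V).$$
Put $\mu=(1+|\tau|)^{1/2}$. Taking real and imaginary parts with $\varphi=\hat w$ gives
$$\mu^2\|\hat w\|_0^2+\|\hat w\|_1^2\lesssim\|\hat f\|_0\|\hat w\|_0+\|\hat G\|_0\|\hat w\|_1,$$
and therefore
$$\mu^{s+1}\|\hat w\|_0\lesssim\mu^{s-1}\|\hat f\|_0+\mu^s\|\hat G\|_0 .$$

Now $\hat w$ solves (6) with $h=\hat f-i\tau\hat w$. Lemma 3, used first with $r=1$ and then with $r=s-1$, gives
$$\|\hat w\|_{s+1}+\|\hat P\|_s\lesssim\|\hat f\|_{s-1}+\|\hat G\|_s+\mu^2\|\hat w\|_{s-1}.$$
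By interpolation, the last term is at most $\eta\|\hat w\|_{s+1}+C_\eta\mu^{s+1}\|\hat w\|_0$ for any $\eta>0$. Absorb the first part. Plancherel's theorem then yields a solution on $\mathbb R$ with the stated bound.

The data vanish for $t<0$, so the energy identity on $(-\infty,0)$ reads
$$\tfrac12(w(0),w(0))+\int_{-\infty}^0\Big((w,w)+\tfrac12(Dw,Dw)\Big)dt=0 .$$
Thus $w$, and hence $P$, vanishes for $t<0$. The same identity on $(-\infty,T)$ proves uniqueness.

Finally, the equation gives $\nabla P\in K^{s-1}$. On the boundary $P=n\cdot(Dw+G)n$, and traces of $K^s$ functions lie in $K^{s-1/2}$ [LM, Ch. 4]. ∎

## 4. A lifespan independent of the gap

### The Lagrangian system

Given a velocity $v$ on $\Omega_\varepsilon$, set
$$X=\mathrm{id}+\int_0^tv,\qquad B=\nabla X,\qquad A=\operatorname{adj}B=(\operatorname{tr}B)I-B .$$
Since $\operatorname{div}A^T=0$, we have $\partial_t\det B=\operatorname{tr}(A\nabla v)=\operatorname{div}(Av)$. Incompressibility therefore reads $\operatorname{div}(Av)=0$, and it implies $\det B=1$ and $A=B^{-1}$.

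The equation for $F$ is solved by $F\circ X=BF_0$. With $v=u\circ X$ and $q=p\circ X$, the remaining equations of (1) become $v_t=\operatorname{div}(S-qA^T)$ and $(S-qA^T)n|_\partial=0$, where
$$S=\big(\nabla v\,A+A^T\nabla v^T+BF_0F_0^TB^T-I\big)A^T .$$
Multiply both by $B^T$, and write $(S:\nabla B)_k=\sum_{i,j}S_{ij}\partial_jB_{ik}$. We obtain

$$B^Tv_t+S:\nabla B=\operatorname{div}(B^TS-qI),\qquad\operatorname{div}(Av)=0,\qquad(B^TS-qI)n|_\partial=0.\tag{8}$$

This system is equivalent to (1) while $X(t)$ is injective, but it makes sense without injectivity.

**Proposition 6.** *There is $T=T(\Phi,s,M)>0$ with the following property. For all small $\varepsilon>0$ and all data satisfying (2) and $\|u_0\|_{H^6}+\|F_0\|_{H^6}\le M$, system (8) has a solution on $[0,T]$ with the regularity (3), and*

$$\|v(t)-u_0\|_{C^0}+\|X(t)-\mathrm{id}\|_{C^2}\lesssim t^{1/2}.\tag{9}$$

*Proof.* **Step 1: subtract the initial values.** Let $S_0=Du_0+F_0F_0^T-I$, and define $q_0,v_1$ by
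$$\Delta q_0=\operatorname{div}(\operatorname{div}S_0-\nabla u_0\,u_0),\qquad q_0|_\partial=n\cdot S_0n,\qquad v_1=\operatorname{div}(S_0-q_0I).$$
Extend $n$ smoothly to the disc and apply Lemma 3 to $q_0-n\cdot S_0n$. This gives $\|q_0\|_5+\|v_1\|_4\lesssim1$. By construction and by (2),
$$\operatorname{div}v_1=\operatorname{div}(\nabla u_0\,u_0),\qquad(S_0-q_0I)n|_\partial=0 .$$

Write $v=u_0+z$, with $z=tv_1+w$, and $q=q_0+P$. Then (8) is exactly (7) with

$$
\begin{aligned}
f&=w-(B-I)^Tv_t-S:\nabla B,\\
G&=B^TS-S_0-Dw,\\
g&=\operatorname{div}(w-Av)=-t\operatorname{div}v_1-\operatorname{tr}\big((A-I)\nabla v\big).
\end{aligned}
$$

We have $g_t=-\operatorname{div}\big(v_1+(A-I)v_t+A_tv\big)$ and $A_t=\operatorname{adj}(\nabla z)-\nabla u_0$. Hence $g_t=\operatorname{div}R$, where
$$R=-(A-I)v_t-\operatorname{adj}(\nabla z)\,v+\nabla u_0\,z .$$
These identities hold for any $w\in K^{s+1}$. We extend $f,G,g,R$ by zero to $t<0$.

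**Step 2: contract.** Let $w,w'$ range over the closed unit ball of $K^{s+1}$. Call an expression $E(w)$ *small in $K^r$* if it belongs to $K^r$ and
$$[E(w)]_r\lesssim T^\delta,\qquad[E(w)-E(w')]_r\lesssim T^\delta[w-w']_{s+1}.$$
Call it *bounded in $K^r$* if the same holds without $T^\delta$, after subtracting a fixed time-independent function of $H^r$ norm $\lesssim1$.

By Lemma 4(a), for $r\le s$, the product of an expression bounded in $K^s$ and one bounded in $K^r$ is bounded in $K^r$. It is small if either factor is small. Since $B-I=t\nabla u_0+\int_0^t\nabla z$, Lemma 4 gives:

| | small | bounded |
|---|---|---|
| in $K^s$ | $w,\ z,\ t\nabla v_1,\ B-I,\ A-I$ | $v,\ \nabla v,\ \nabla u_0,\ F_0,\ S$ |
| in $K^{s-1}$ | $\nabla z,\ \nabla B$ | $v_t$ |

The table shows at once that $f$ and $R$ are small in $K^{s-1}$, and that $g$ is small in $K^s$.

The matrix $B^TS$ is a polynomial in the entries of $B,\nabla v,F_0$, and its value at $B=I$ is $S_0+tDv_1+Dw$. So $G$ is $tDv_1$ plus monomials that each contain an entry of $B-I$. Thus $G$ is small in $K^s$.

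By Lemma 5, the map sending $w$ to the solution of (7) with these data is small in $K^{s+1}$. For $T$ small, depending only on $\Phi,s,M$, it is a contraction of the unit ball into itself. Its fixed point solves (8).

**Step 3: regularity.** Lemma 5 gives the first line of (3). The other two lines follow from
$$Z:=X-\mathrm{id}-tu_0=\tfrac12t^2v_1+\int_0^tw,\qquad BF_0-F_0-t\nabla u_0F_0=\nabla Z\,F_0 .$$
Finally, $v_t$ is bounded in $L^2_tH^{s-1}\subset L^2_tC^0$, and $v$ is bounded in $L^2_tH^{s+1}\subset L^2_tC^2$. Cauchy–Schwarz in time gives (9). ∎

## 5. The splash

**Proof of Theorem 1.** Take the solution from Proposition 6 and put $Y(t)=X(t)\circ\Phi_\varepsilon$. The map $Y$ is $C^1$ in $(t,y)$, and (9) gives
$$\|Y(t)-\Phi\|_{C^2(\overline{\mathbb D})}\lesssim\varepsilon+t^{1/2}.$$
We restrict to $\varepsilon,t\le\eta$, with $\eta\le T$ small. Below, $o(1)$ refers to $\eta\to0$ and is uniform in the data.

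*The arcs meet.* Choose axes with $\Phi(a)=\Phi(b)=0$ and $\nu=-e_2$. Then the fluid near $a$ lies above its boundary arc, and the fluid near $b$ lies below its arc.

For a fixed small $\rho>0$, the implicit function theorem represents the arcs of $Y(t,\partial\mathbb D)$ near $a$ and $b$ as graphs
$$x_2=h_a(t,x_1),\qquad x_2=h_b(t,x_1),\qquad|x_1|\le\rho .$$
These functions are $C^1$ in $(t,x_1)$. At each time they are $o(1)$-close in $C^2$ to the corresponding graphs for $\Phi$.

Let $\ell=h_a-h_b$ be the gap. The initial arcs lie inside $\Phi(\mathbb D)$ and within $O(\varepsilon)$ of the arcs of $\Phi$, so
$$0<\ell(0,0)\lesssim\varepsilon .$$

Each graph moves with the fluid, so $\partial_th=v\cdot(-\partial_{x_1}h,1)$. At $x_1=0$ the slopes are $o(1)$, and the two particles there have labels $a+o(1)$ and $b+o(1)$. By (9) and the Lipschitz bound on $u_0\circ\Phi_\varepsilon$,
$$\partial_t\ell(t,0)=-\kappa+o(1)\le-\frac1{2M}$$
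once $\eta$ is fixed small enough. For small $\varepsilon$, the gap $\ell(t,0)$ therefore vanishes at some time $t\le C\varepsilon<\eta$. At that time $Y(t)$ is not injective.

*The first contact is a splash.* The maps $Y(t)$ are $C^1$-close to an immersion. Hence there is a fixed $c>0$ such that $Y(t,y)\ne Y(t,y')$ whenever $0<|y-y'|<c$. By compactness, the set of times at which $Y(t)$ is not injective on $\overline{\mathbb D}$ is closed. It does not contain $0$, so it has a least element $t^*\in(0,C\varepsilon]$. For $t<t^*$, the functions
$$(u,p,F)=(v,q,BF_0)\circ X^{-1}$$
solve (1).

Suppose that $Y(t^*,y)=Y(t^*,y')$ with $y\ne y'$ and $y\in\mathbb D$. For $t$ slightly less than $t^*$, the implicit function theorem gives $y(t)$ near $y$ with $Y(t,y(t))=Y(t,y')$. This contradicts the minimality of $t^*$. So every double pair lies on $\partial\mathbb D$, and $Y(t^*)$ is a $C^2$ splash map.

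*There is only one contact point if $\Phi$ is simple.* In this case we may choose $\rho$ and $\eta$ so that $\partial_{x_1}^2\ell>0$ on $[-\rho,\rho]$. By compactness, the double pairs of $Y(t^*)$ tend to $\{a,b\}$ as $\varepsilon\to0$. For small $\varepsilon$ they therefore correspond to the zeros of $\ell(t^*,\cdot)$.

The function $\ell$ has no zero before $t^*$ and $\ell(0,0)>0$, so $\ell(t^*,\cdot)\ge0$. A nonnegative strictly convex function has at most one zero. ∎

**Proof of Corollary 2.** Choose $\psi\in C^\infty(\overline{\mathbb D})$ that vanishes near $b$ and, near $a$, is a linear function of $x=\Phi(y)$ with $\nabla^\perp\psi=\nu$. Let $\bar u=\nabla^\perp\psi$ on $\Phi(\mathbb D)\supset\Omega_\varepsilon$.

Given $F_0$, put $\beta=-n^\perp\cdot(D\bar u+F_0F_0^T)n$ on $\partial\Omega_\varepsilon$. The trace theorem on the disc provides $\phi\in H^{k+1}(\Omega_\varepsilon)$ with
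$$\phi=\partial_n\phi=0,\qquad\partial_n^2\phi=\beta\quad\text{on }\partial\Omega_\varepsilon,$$
and with norm bounded in terms of $\Phi,k,N$ only.

On the boundary, $\nabla^\perp\phi=0$ and $\nabla\nabla^\perp\phi=\beta\,n^\perp\otimes n$. Hence $u_0=\bar u+\nabla^\perp\phi\in H^k$ satisfies (2) and has $\kappa=1$. Theorem 1 applies with $M=M(\Phi,k,N)$, which does not depend on $\varepsilon$. It applies equally to this $u_0$ and any other compatible $F_0$ in the ball. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, *Comm. Pure Appl. Math.* 17 (1964), 35–92.

[B] J. T. Beale, The initial value problem for the Navier–Stokes equations with a free surface, *Comm. Pure Appl. Math.* 34 (1981), 359–392.

[BF] F. Boyer, P. Fabrie, *Mathematical Tools for the Study of the Incompressible Navier–Stokes Equations and Related Models*, Springer, 2013.

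[CCFGG] A. Castro, D. Córdoba, C. Fefferman, F. Gancedo, J. Gómez-Serrano, Splash singularities for the free boundary Navier–Stokes equations, *Ann. PDE* 5 (2019); arXiv:1504.02775.

[CS] D. Coutand, S. Shkoller, On the splash singularity for the free-surface of a Navier–Stokes fluid, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 36 (2019); arXiv:1505.01929.

[DMS] E. Di Iorio, P. Marcati, S. Spirito, Splash singularity for a free-boundary incompressible viscoelastic fluid model, *Adv. Math.* 368 (2020); arXiv:1806.11089. Theorem numbers refer to the arXiv version.

[DMS2] E. Di Iorio, P. Marcati, S. Spirito, Splash singularities for a general Oldroyd model with finite Weissenberg number, *Arch. Ration. Mech. Anal.* 235 (2020).

[GG] Y. Giga, Z. Gu, On existence of a collapsed bubble with surface tension in viscous incompressible fluid, arXiv:2606.31266 (2026).

[HLZ] G. Hong, T. Luo, Z. Zhao, On the splash singularity for the free-boundary problem of the viscous and non-resistive incompressible magnetohydrodynamic equations in 3D, *J. Differential Equations* 419 (2025), 40–80.

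[HY] C. Hao, S. Yang, Splash singularity for the free boundary incompressible viscous MHD, arXiv:2304.06893.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, vols. I–II, Springer, 1972.

[SS] Y. Shibata, S. Shimizu, On a resolvent estimate for the Stokes system with Neumann boundary condition, *Differential Integral Equations* 16 (2003), 385–426.
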